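\documentclass[letterpaper,10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\alph*)}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\P{{\mathbf P}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\Nc{\check{\mathcal{N}}}
\def\de{\partial}
\def\DR{\mathrm{DR}}
\def\Sp{\mathrm{Sp}}
\def\gr{\mathrm{gr}}
\def\Lie{\mathrm{Lie}}
\def\MHM{\mathrm{MHM}}

\begin{document}

\title{On Koszul complexes, strictness and restriction of mixed Hodge modules}
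\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a mixed Hodge module on a smooth variety $X$, and let $i:Z\hookrightarrow X$ be a fiber of a smooth map to affine space. Chen and Dirks showed that two Koszul complexes built from the $V$-filtration along $Z$ compute $i^!M$ and $i^*M$, including their Hodge and weight filtrations. We give a short proof of this theorem and of the accompanying filtered acyclicity theorem. After specialization to the normal bundle, the Koszul complexes become direct summands of projective direct images, up to filtered quasi-isomorphism. They are therefore strict, and both theorems follow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In Saito's theory \cite{Sai88,Sai90}, the two restrictions of a mixed Hodge module to a smooth hypersurface $\{t=0\}$ are read off from the $V$-filtration: they are computed by the maps $t:\gr_V^0\to\gr_V^1$ and $\de_t:\gr_V^1\to\gr_V^0$. Chen and Dirks \cite{CD} found the corresponding statement in arbitrary codimension, where these maps are replaced by Koszul complexes. Their theorem has become a basic tool in the study of local cohomology and of singularities of complete intersections; see \cite{CDO} and the references there. The original proof is long, and it was shortened by Chen, Dirks and Saito \cite{CDS} through an induction on the codimension. The purpose of this note is to give a more direct proof, which treats all codimensions at once.

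\subsection{Main Results}
Let $(t_1,\dots,t_r):X\to\A^r$ be a smooth morphism of smooth complex varieties, and let $i:Z\hookrightarrow X$ be its zero fiber. Fix vector fields $\de_1,\dots,\de_r$ on $X$ with $\de_a(t_b)=\delta_{ab}$, and put $\theta=\sum_a t_a\de_a$.

Let $M=(\cM,F,L,\cK)$ be a mixed Hodge module on $X$, with left $\cD_X$-module $\cM$, Hodge filtration $F$, weight filtration $L$ and perverse sheaf $\cK$. We index the $V$-filtration along $Z$ so that $\theta-\chi+r$ is nilpotent on $\gr_V^\chi\cM$. For $\alpha\in\Q$ there are three filtered Koszul complexes:
\begin{align*}
F_pA^\alpha(\cM)&=\Big\{F_{p+r}V^\alpha\cM\xrightarrow{t}(F_{p+r}V^{\alpha+1}\cM)^{\oplus r}\xrightarrow{t}\cdots\xrightarrow{t}F_{p+r}V^{\alpha+r}\cM\Big\},\\
F_pB^\alpha(\cM)&=\Big\{F_{p+r}\gr_V^\alpha\cM\xrightarrow{t}(F_{p+r}\gr_V^{\alpha+1}\cM)^{\oplus r}\xrightarrow{t}\cdots\xrightarrow{t}F_{p+r}\gr_V^{\alpha+r}\cM\Big\},\\
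F_pC^\alpha(\cM)&=\Big\{F_{p}\gr_V^{\alpha+r}\cM\xrightarrow{\de}(F_{p+1}\gr_V^{\alpha+r-1}\cM)^{\oplus r}\xrightarrow{\de}\cdots\xrightarrow{\de}F_{p+r}\gr_V^{\alpha}\cM\Big\}.
\end{align*}
The first two lie in degrees $0,\dots,r$ and the third in degrees $-r,\dots,0$. We write $B=B^0$ and $C=C^0$. These two complexes carry a second filtration $W$, given on $\gr_V^\chi\cM$ by the monodromy filtration of $\theta-\chi+r$ relative to $\gr_V^\chi L_\bullet\cM$.

The following are Theorems 1.1 and 1.2 of \cite{CD}.

\begin{thm}[Chen--Dirks]\label{thm:acyclic}
The complex $A^\alpha(\cM)$ is filtered acyclic for $\alpha>0$, and $C^\alpha(\cM)$ is filtered acyclic for $\alpha<0$.
\end{thm}

\begin{thm}[Chen--Dirks]\label{thm:main}
For every mixed Hodge module $M$ on $X$, the following hold.
\begin{enumerate}
\item $(B(\cM),F,W)$ and $(C(\cM),F,W)$ are mixed Hodge complexes on $Z$.
\item There are isomorphisms $B(\cM)\simeq(i^!M,F)$ and $C(\cM)\simeq(i^*M,F)$ in the derived category of filtered $\cD_Z$-modules, compatible with the $\Q$-structures.
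\item These isomorphisms identify $W_k\cH^\ell B(\cM)$ with $W_{k+\ell}\cH^\ell i^!M$, and $W_k\cH^{-\ell}C(\cM)$ with $W_{k-\ell}\cH^{-\ell}i^*M$. In particular, they induce isomorphisms of polarizable Hodge modules
\[
\gr^W_k\cH^\ell B(\cM)\simeq\gr^W_{k+\ell}\cH^\ell i^!M,\qquad
\gr^W_k\cH^{-\ell}C(\cM)\simeq\gr^W_{k-\ell}\cH^{-\ell}i^*M.
\]
\end{enumerate}
\end{thm}

We deduce both from a statement that involves neither weights nor restriction functors.

\begin{thm}\label{thm:strict}
The filtered complex $B^\alpha(\cM)$ is strict for $\alpha\geq0$, and $C^\alpha(\cM)$ is strict for $\alpha\leq0$.
\end{thm}

Theorem~\ref{thm:strict} is a known consequence of the first two theorems. What is new here is its direct proof.

\subsection{Strategy of the proof}
Specialization reduces Theorem~\ref{thm:strict} to the case of a module $N$ on $Z\times\A^r$ that is graded by the eigenvalues of $\theta$. Extend $N$ to $Z\times\P^r$ by $j_*$ or by $j_!$. The direct image to $Z$ is strict by Saito's theorem, and its \v{C}ech complex splits into generalized eigenspaces for $\theta$. Each eigenspace is therefore strict, and the codimension one theory along the hyperplane at infinity tells us what it is. For $j_*N$ and an eigenvalue $\alpha\leq0$, we obtain $C^\alpha$. For $j_!N$ and $\alpha\geq0$, we obtain local cohomology along $Z$, and this turns out to be $B^\alpha$.

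A strict complex that is acyclic is filtered acyclic. This reduces Theorem~\ref{thm:acyclic} and Theorem~\ref{thm:main}(b) to elementary or topological facts. Parts (a) and (c) then follow because restriction to the zero section preserves the weights of monodromic modules.

For comparison, the proof of Theorem~\ref{thm:main} in \cite{CD} blows up $Z$, applies the decomposition theorem, analyzes several weight spectral sequences, and uses Deligne's splitting theorem for relative monodromy filtrations. The proof in \cite[Section 2.1]{CDS}, which is the simplest one we know of, inducts on $r$ using the $V$-filtration along $t_r$. It chooses $t_r$ general with respect to a Whitney stratification, needs a finiteness and completion argument for $C^\alpha$, and obtains purity on a blow-up. None of these steps occurs below. (The paper \cite{CDS} also treats nontrivial normal bundles, at the level of cohomology modules. We stay in the setting of \cite{CD}.)

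Several ingredients do come from these papers. The closest precedent is the second proof of acyclicity in \cite[Section 4.2]{CD}, which splits $C^\alpha$ off a \v{C}ech complex on $Z\times\P^r$ for $\alpha<0$. Our contribution is to reach the value $\alpha=0$, which is the one that carries cohomology, and to treat $B^\alpha$ by means of $j_!$ and local cohomology. The comparison of \v{C}ech complexes in Proposition~\ref{prop:compare} follows \cite[Section 6.2]{CD}. The plan of reducing everything to monodromic modules, and of deriving the weight statement from purity, is that of \cite{CDS}. We obtain purity from the classical contraction argument \cite{Spr,Bra}. Sorting the cohomology of strata by the sign of a $\mathbf G_m$-weight is familiar from geometric invariant theory \cite{Tel}.

\subsection{Outline}
Section~\ref{sec:pre} states the general facts that we use; no result of \cite{CD} or \cite{CDS} is assumed. Theorems~\ref{thm:strict}, \ref{thm:acyclic} and \ref{thm:main} are proved in Sections~\ref{sec:strict}, \ref{sec:acyclic} and \ref{sec:res}, respectively.

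\section{Preliminaries}\label{sec:pre}

\subsection{Conventions}
Mixed Hodge modules are algebraic, hence graded polarizable. They are denoted by $M,N,P$, and their underlying left $\cD$-modules by $\cM,\cN,\cP$. For $I\subseteq\{1,\dots,r\}$ we put $t_I=\prod_{a\in I}t_a$.

A filtered complex $(K,F)$ is \emph{filtered acyclic} if every $F_pK$ is acyclic. It is \emph{strict} if every map $\cH^\ell(F_pK)\to\cH^\ell(K)$ is injective. Strictness passes to filtered direct summands and is invariant under filtered quasi-isomorphisms. We write $D^bF(\cD_Z)$ for the bounded derived category of filtered $\cD_Z$-modules, with no coherence imposed.

As in \cite[Section 6.1]{CD} (see also \cite{Sai00}), a \emph{mixed Hodge complex} is a filtered complex $(K,F)$ of $\cD_Z$-modules, with a finite filtration $W$ and a $\Q$-structure on $\DR_Z(K,W)$, subject to two conditions. First, each $(\gr^W_kK,F)$ is isomorphic in $D^bF(\cD_Z)$ to $\bigoplus_\ell(\cH^\ell\gr^W_kK,F)[-\ell]$. Second, $\cH^\ell\gr^W_kK$ is a polarizable Hodge module of weight $k+\ell$.

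\subsection{Results from Saito's theory}
We use the following foundational facts.

\begin{enumerate}[label=\textbf{S.\arabic*}]
\item\label{S:formal} \emph{Functors and weights} \cite[Theorem 0.1, (4.5.2), (4.5.4)]{Sai90}. Morphisms of mixed Hodge modules are strict for the Hodge and weight filtrations. The functor from $D^b\MHM$ to constructible complexes detects isomorphisms and commutes with $f_*,f_!,f^*,f^!$. A complex has weights $\leq k$ (resp.\ $\geq k$) if each $\cH^\ell$ has weights $\leq k+\ell$ (resp.\ $\geq k+\ell$). The functors $f_!,f^*$ preserve the first condition, and $f_*,f^!$ preserve the second. A pure complex is the direct sum of its shifted cohomology modules.

\item\label{S:divisor} \emph{Extension across a hypersurface} \cite[3.2.1--3.2.3]{Sai88}, \cite[Proposition 2.8]{Sai90}. Let $s$ be a coordinate on a smooth variety, $j$ the inclusion of $\{s\neq0\}$, and $V$ the $V$-filtration along $\{s=0\}$. Let $N$ be a mixed Hodge module on $\{s\neq0\}$. The map $j_!\cN\to j_*\cN$ is a filtered isomorphism on $V^{>0}$, and
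\begin{gather}
F_pV^0j_*\cN=V^0j_*\cN\cap j_*F_p\cN,\label{eq:V0}\\
F_pj_*\cN=\sum_{q\geq0}\de_s^qF_{p-q}V^0j_*\cN,\qquad
F_pj_!\cN=\sum_{q\geq0}\de_s^qF_{p-q}V^{>0}j_!\cN,\label{eq:gen}\\
\de_s:F_p\gr_V^{\beta+1}j_!\cN\xrightarrow{\ \sim\ }F_{p+1}\gr_V^\beta j_!\cN\quad\text{for }\beta\leq0.\label{eq:can}
\end{gather}

\item\label{S:direct} \emph{Projective direct images} \cite[Theorem 2.14]{Sai90}. Let $N$ be a mixed Hodge module on $Z\times\P^r$. Place its de Rham complex relative to $Z$ in degrees $-r,\dots,0$, and let $F_p$ consist of the $k$-forms with coefficients in $F_{p+k}\cN$, for $0\leq k\leq r$. Then the derived direct image of this filtered complex to $Z$ is strict.

\item\label{S:cech} \emph{Construction of the restriction functors} \cite[Proposition 2.19, (4.4.1)]{Sai90}. Let $j_I$ be the inclusion of $\{t_I\neq0\}$ in $X$. Then $i_*i^!M$ is represented by the \v{C}ech complex with $\bigoplus_{|I|=k}j_{I*}j_I^*M$ in degree $k$, and $i_*i^*M$ by the one with $\bigoplus_{|I|=k}j_{I!}j_I^*M$ in degree $-k$. The adjunction morphisms $i_*i^!M\to M\to i_*i^*M$ are the projection to, and the inclusion of, the term $I=\emptyset$.
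\end{enumerate}

\subsection{Monodromic modules}\label{subsec:mono}
Let $E=Z\times\A^r$, with projection $\pi:E\to Z$ and zero section $\sigma:Z\to E$. We use the symbols $t_a,\de_a,\theta$ on $E$ as well, and we identify quasi-coherent sheaves on $E$ with their direct images to $Z$.

A coherent $\cD_E$-module is \emph{monodromic} if $\cN=\bigoplus_{\chi\in\Q}\cN^\chi$, with $\theta-\chi+r$ locally nilpotent on $\cN^\chi$. Its $V$-filtration along $Z$ is then $V^\chi\cN=\bigoplus_{\chi'\geq\chi}\cN^{\chi'}$, so that $\gr_V^\chi\cN=\cN^\chi$. We call a filtered monodromic module \emph{graded} if $F_p\cN=\bigoplus_\chi(F_p\cN\cap\cN^\chi)$ for all $p$. In that case $\gr_V^\chi\cN=\cN^\chi$ as filtered objects. Subquotients of a graded mixed Hodge module are graded, since $\cD_E$-submodules are stable under $\theta$.

If a mixed Hodge module $N$ is monodromic, so is its perverse sheaf \cite[Section 7]{Bry}. Hence the natural morphisms
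\begin{equation}\label{eq:contract}
\sigma^!N\to\pi_!N\qquad\text{and}\qquad\pi_*N\to\sigma^*N
\end{equation}
are isomorphisms, by \ref{S:formal} and the same statement for conic sheaves \cite[Proposition 3.7.5]{KS}.

The next lemma uses the usual Euler homotopy, as in \cite[Section 3]{CD}.

\begin{lem}\label{lem:euler}
If $\cN$ is monodromic and $\alpha\neq0$, then $B^\alpha(\cN)$ and $C^\alpha(\cN)$ are acyclic.
\end{lem}

\begin{proof}
On $\bigoplus_k\cN^{\alpha+k}\otimes\bigwedge^k\C^r$, let $d=\sum_at_a\otimes(e_a\wedge\,\cdot\,)$ and $h=\sum_a\de_a\otimes\iota_a$, where $\iota_a$ is contraction with the dual basis vector $e_a^*$. With the differential $d$ this is $B^\alpha(\cN)$, and with the differential $h$ it is $C^\alpha(\cN)$. On the $k$-th summand we have $dh+hd=\theta+r-k$, which is $\alpha$ plus a locally nilpotent operator. So each complex has an automorphism that is homotopic to zero.
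\end{proof}

\subsection{Specialization to the normal bundle}\label{subsec:sp}
We recall the construction of \cite{Ver} and \cite[2.30]{Sai90}. Let $\widetilde X$ be the relative spectrum of $\cO_X[u,t_1/u,\dots,t_r/u]$. The divisor $\{u=0\}$ is $E$, with fiber coordinates $t_a/u$, and its complement is $X\times\mathbf G_m$. Let $\widetilde M$ be the $*$-extension of $M\boxtimes\Q^H_{\mathbf G_m}[1]$ to $\widetilde X$, and put $\Sp(M)=\psi_u\widetilde M$. The functor $\Sp:\MHM(X)\to\MHM(E)$ is exact, lifts Verdier's specialization, and satisfies $\Sp\circ i_*=\sigma_*$.

By \cite[Section 1.3]{BMS}, the $V$-filtration of $\widetilde\cM=\cM[u,u^{-1}]$ along $u$ is given by $V^\lambda\widetilde\cM=\bigoplus_\ell V^{\lambda+r-1-\ell}\cM\,u^\ell$. So \eqref{eq:V0} gives
\begin{equation}\label{eq:rees}
F_pV^\lambda\widetilde\cM=\bigoplus_{\ell\in\Z}F_pV^{\lambda+r-1-\ell}\cM\,u^\ell\qquad(\lambda>0).
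\end{equation}
Summing $\gr_V^\lambda$ over $\lambda\in(0,1]$, we see that $\Sp(M)$ is graded, with $(\Sp(\cM)^\chi,F)=(\gr_V^\chi\cM,F)$. The nilpotent operator $\de_uu-\lambda$ acts on this summand as $\theta-\chi+r$. By definition, the weight filtration of $\Sp(M)$ is the monodromy filtration of this operator relative to $\Sp(L_\bullet M)$. It consists of graded submodules, so on each summand it is the relative monodromy filtration $W$ of the introduction, which therefore exists. We obtain equalities of filtered complexes
\begin{equation}\label{eq:sp}
\begin{gathered}
B^\alpha(\cM)=B^\alpha(\Sp(\cM)),\\
W_kB(\cM)=B(W_k\Sp(\cM)),\qquad\gr^W_kB(\cM)=B(\gr^W_k\Sp(\cM)),
\end{gathered}
\end{equation}
and the same for $C$. We also see that $M\mapsto F_p\gr_V^\chi\cM$ is an exact functor.

For a constructible complex $\cK$ one has $\sigma^!\Sp(\cK)\simeq i^!\cK$ and $\sigma^*\Sp(\cK)\simeq i^*\cK$; see \cite{Ver} or \cite[Theorem 4.2.3]{KS}. It follows that $\sigma^!\Sp$ kills the cone of $i_*i^!M\to M$, and that $\sigma^*\Sp$ kills the cone of $M\to i_*i^*M$. Since $\Sp\circ i_*=\sigma_*$, we get
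\begin{equation}\label{eq:verdier}
i^!M\simeq\sigma^!\Sp(M)\qquad\text{and}\qquad i^*M\simeq\sigma^*\Sp(M)\qquad\text{in }D^b\MHM(Z).
\end{equation}

\section{Strictness of the Koszul complexes}\label{sec:strict}

In this section we prove Theorem~\ref{thm:strict}. The statement is local on $Z$, so by \eqref{eq:sp} it suffices to treat a graded mixed Hodge module $N$ on $E$, with $Z$ affine.

\subsection{The de Rham complex at infinity}
Let $j:E\hookrightarrow Z\times\P^r$ be the standard compactification, with affine charts $U_0=E,U_1,\dots,U_r$. For nonempty $S\subseteq\{0,\dots,r\}$, put $U_S=\bigcap_{a\in S}U_a$. The letter $I$ still denotes a subset of $\{1,\dots,r\}$, and we write $U_{0I}$ for $U_{\{0\}\cup I}=\{t_I\neq0\}\subseteq E$. The sections of $\cN$ over $U_{0I}$ form the graded module
\[
\cN_I=\cN[1/t_I],\qquad F_p\cN_I=(F_p\cN)[1/t_I].
\]

Let $\overline N$ be either $j_*N$ or $j_!N$. Write $\DR(U_S)$ for the sections over $U_S$ of its relative de Rham complex, filtered as in \ref{S:direct}. The vector field $\theta$ extends to $Z\times\P^r$, so the Lie derivative
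\[
\Lie_\theta=\nabla\iota_\theta+\iota_\theta\nabla
\]
acts on these complexes and commutes with restriction. Let $\DR^\alpha(U_S)$ be its generalized eigenspace for the eigenvalue $\alpha$. This complex is acyclic for $\alpha\neq0$, because $\Lie_\theta$ is then invertible and homotopic to zero on it.

\begin{lem}\label{lem:infinity}
We have $\DR(U_S)=\bigoplus_{\alpha\in\Q}\DR^\alpha(U_S)$ as filtered complexes. Moreover:
\begin{enumerate}
\item $\DR^\alpha(U_{0I})=C^\alpha(\cN_I)$ for all $I$ and $\alpha$.
\item If $\overline N=j_*N$, $\alpha\leq0$ and $I\neq\emptyset$, then the restriction $\DR^\alpha(U_I)\to\DR^\alpha(U_{0I})$ is a filtered isomorphism.
\item If $\overline N=j_!N$, $\alpha\geq0$ and $I\neq\emptyset$, then $\DR^\alpha(U_I)$ is filtered acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
Each $dt_a$ has eigenvalue $1$, and $\theta$ has generalized eigenvalue $\chi-r$ on $\cN_I^\chi$. So the $k$-forms of eigenvalue $\alpha$ on $U_{0I}$ are those with coefficients in $\cN_I^{\alpha+r-k}$. This proves (a) and the decomposition over $U_{0I}$.

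Now let $I\neq\emptyset$ and fix $a\in I$. The chart $U_a$ has fiber coordinates $s=1/t_a$ and $y_b=t_b/t_a$ for $b\neq a$, in which $\theta=-s\de_s$. We obtain $U_I$ by inverting some of the $y_b$, and $U_{0I}$ by inverting $s$ as well. Put $\cG=\Gamma(U_I,\overline\cN)$.

The operator $\de_ss=1-\theta$ acts locally finitely on $\cG$. For $j_*N$ this holds because $\cG=\cN_I$. It then holds for $j_!N$, because the kernel of $j_!\cN\to j_*\cN$ is supported on $\{s=0\}$, so that $\de_ss$ is diagonalizable on it by Kashiwara's equivalence. Thus $\cG=\bigoplus_\beta\cG^\beta$ is monodromic in the single variable $s$, and its $V$-filtration along $s$ is $V^\beta\cG=\bigoplus_{\gamma\geq\beta}\cG^\gamma$. Since $F_p\cN_I$ is graded, \eqref{eq:V0} and \eqref{eq:gen} show that $F_p\cG$ is graded for both extensions.

The forms $dy_b$ and $ds$ have eigenvalues $0$ and $-1$. This gives the filtered decomposition over $U_I$, with
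\begin{equation}\label{eq:cone}
\DR^\alpha(U_I)=\big(\Lambda\otimes\cG^{1-\alpha}\big)\oplus\big(ds\wedge\Lambda\otimes\cG^{-\alpha}\big),
\end{equation}
where $\Lambda$ is the exterior algebra on the $dy_b$.

In case (b), both $\cG^{1-\alpha}$ and $\cG^{-\alpha}$ lie in $V^0\cG$. There the filtrations of $\cG$ and $\cN_I$ agree, by \eqref{eq:V0}. In case (c), formula \eqref{eq:cone} exhibits $F_p\DR^\alpha(U_I)$ as the shifted cone of a morphism of complexes whose components are the maps $\de_s:F_q\cG^{1-\alpha}\to F_{q+1}\cG^{-\alpha}$. These are bijective by \eqref{eq:can}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strict}}
Let $T^\alpha$ be the total complex of the alternating \v{C}ech complex with terms $\DR^\alpha(U_S)$. The $U_S$ are affine and the $F_p\overline\cN$ are coherent, so $\bigoplus_\alpha T^\alpha$ computes the filtered direct image of $\overline N$ to $Z$. By \ref{S:direct}, each summand is strict. Since $T^\alpha$ is acyclic for $\alpha\neq0$, we conclude:
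\begin{equation}\label{eq:T}
T^\alpha\text{ is strict for all }\alpha,\text{ and filtered acyclic for }\alpha\neq0.
\end{equation}

\medskip
\noindent\textit{The complex $C^\alpha$, for $\alpha\leq0$.} Take $\overline N=j_*N$, and consider the projection
\[
T^\alpha\to\DR^\alpha(U_0)=C^\alpha(\cN).
\]
Its kernel consists of the terms on $U_I$ and $U_{0I}$ with $I\neq\emptyset$. It is the shifted cone of the restriction map from the first group of terms to the second, so it is filtered acyclic by Lemma~\ref{lem:infinity}(b). Hence $C^\alpha(\cN)$ is strict.

\medskip
\noindent\textit{The complex $B^\alpha$, for $\alpha\geq0$.} Take $\overline N=j_!N$. Consider the complex of graded modules
\[
\Nc=\Big\{\cN\to\bigoplus_{|I|=1}\cN_I\to\cdots\to\bigoplus_{|I|=r}\cN_I\Big\}
\]
in degrees $0,\dots,r$, so that $F_p\Nc$ computes the local cohomology of $F_p\cN$ along $Z$. Write $\Nc^\chi$ for its part of degree $\chi$ in the monodromic grading. Applying $B^\alpha$ and $C^\alpha$ termwise and taking total complexes, we get filtered morphisms
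\begin{equation}\label{eq:chain}
B^\alpha(\cN)\xleftarrow{\ (4)\ }B^\alpha(\Nc)\xrightarrow{\ (3)\ }(\Nc^\alpha,F_{\bullet+r})\xrightarrow{\ (2)\ }C^\alpha(\Nc)\xrightarrow{\ (1)\ }T^\alpha,
\end{equation}
described below. By \eqref{eq:T}, it is enough to show that all four are filtered quasi-isomorphisms.

(1) By Lemma~\ref{lem:infinity}(a), $C^\alpha(\Nc)$ is the subcomplex of $T^\alpha$ formed by the terms with $0\in S$. The quotient is filtered acyclic by Lemma~\ref{lem:infinity}(c).

(2) This is the inclusion of the forms of top degree. The cokernel of
\begin{equation}\label{eq:top}
F_q\Nc^\alpha\hookrightarrow F_{q-r}C^\alpha(\Nc)
\end{equation}
is a finite iterated extension of shifts of the complexes $F_{q-k}\Nc^{\alpha+k}$ with $1\leq k\leq r$. So it suffices to prove that
\begin{equation}\label{eq:vanish}
F_q\Nc^\chi\text{ is acyclic for all }q\in\Z\text{ and all }\chi>0.
\end{equation}
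We use induction on $q$, starting from $F_q\cN=0$ for $q\ll0$. Take $\alpha=\chi$ in \eqref{eq:top}. The cokernel is acyclic by the inductive hypothesis, and the target is acyclic by (1) and \eqref{eq:T}. Hence the source is acyclic.

(3) This is the projection to Koszul degree $0$. Its kernel is a finite iterated extension of shifts of the $\Nc^{\alpha+k}$ with $1\leq k\leq r$. These are filtered acyclic by \eqref{eq:vanish}.

(4) This is the projection to \v{C}ech degree $0$. Its kernel is a finite iterated extension of shifts of the $B^\alpha(\cN_I)$ with $I\neq\emptyset$. For $a\in I$, the function $t_a$ acts bijectively on $F_q\cN_I$. So the Koszul complex of $t_1,\dots,t_r$ on $F_q\cN_I$ is acyclic, and so is its direct summand $F_{q-r}B^\alpha(\cN_I)$. \qed

\begin{rmk}
Statement \eqref{eq:vanish} says that the local cohomology of $F_q\cN$ along $Z$ lives in degrees $\chi\leq0$. When $Z$ is a point, it is closely related to the vanishing theorem of Davis and Vilonen for the Hodge filtration of twisted modules on flag varieties \cite[Theorem 1.3]{DV}.
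\end{rmk}

\section{Filtered acyclicity}\label{sec:acyclic}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
By Lemma~\ref{lem:euler} and \eqref{eq:sp}, the complexes $B^\alpha(\cM)$ and $C^\alpha(\cM)$ are acyclic for $\alpha\neq0$. Theorem~\ref{thm:strict} then shows that $B^\alpha(\cM)$ is filtered acyclic for $\alpha>0$, and that $C^\alpha(\cM)$ is filtered acyclic for $\alpha<0$.

It remains to treat $A^\alpha$. We may assume that $X$ is affine, and we fix $p$. The $V$-filtration is discrete and $F_pA^\alpha/F_pA^{>\alpha}=F_pB^\alpha$. So it suffices to show that $F_pA^n(\cM)$ is acyclic for all large integers $n$. By \eqref{eq:rees},
\[
R=\bigoplus_{\ell\in\Z}F_{p+r}V^{r-\ell}\cM\,u^\ell
\]
is a submodule of $F_{p+r}\widetilde\cM$, and is therefore finitely generated over $\cO_X[u,t_1/u,\dots,t_r/u]$. The Koszul complex of $t_1/u,\dots,t_r/u$ on $R$ is $\bigoplus_{n\in\Z}F_pA^n(\cM)$, where the $k$-th term of $F_pA^n(\cM)$ has $u$-degree $r-n-k$. Its cohomology is finitely generated and is killed by the $t_a/u$, so it is finitely generated over $\cO_X[u]$. The $u$-degrees occurring in it are thus bounded below. Hence $F_pA^n(\cM)$ is acyclic for $n\gg0$.
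\end{proof}

\section{The restriction functors}\label{sec:res}

By \eqref{eq:sp} and \eqref{eq:verdier}, Theorem~\ref{thm:main} is a statement about $\Sp(M)$ and its weight filtration. We therefore work on $E$, where all of the above applies with $(X,i)=(E,\sigma)$.

\subsection{The rational structure}
Let $N$ be a monodromic mixed Hodge module on $E$, with perverse sheaf $\cK_N$. The $\cD$-module restriction $\sigma^!\cN$ is the Koszul complex of the $t_a$, and the direct image $\pi_+\cN$ is the Koszul complex of the $\de_a$. By Lemma~\ref{lem:euler}, the projections
\begin{equation}\label{eq:proj}
\sigma^!\cN=\bigoplus_\alpha B^\alpha(\cN)\to B(\cN),\qquad\pi_+\cN=\bigoplus_\alpha C^\alpha(\cN)\to C(\cN)
\end{equation}
are quasi-isomorphisms. The de Rham functor commutes with these operations on regular holonomic modules \cite[Theorem 7.1.1]{HTT}, so we obtain $\Q$-structures
\[
\DR_ZB(\cN)\simeq\sigma^!\cK_N\otimes\C,\qquad\DR_ZC(\cN)\simeq R\pi_*\cK_N\otimes\C\simeq\sigma^*\cK_N\otimes\C.
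\]
The maps \eqref{eq:proj} are also quasi-isomorphisms on each $W_k\cN$. Hence $\sigma^!(\cK_N,W)$ and $\sigma^*(\cK_N,W)$ are $\Q$-structures on the $W$-filtered complexes. For $N=\Sp(M)$, these are the $\Q$-structures meant in Theorem~\ref{thm:main}, as in \cite[Section 6.1]{CD}.

\subsection{Comparison of Hodge filtrations}

\begin{prop}\label{prop:compare}
For a monodromic mixed Hodge module $N$ on $E$, there are isomorphisms
\[
b_N:(\sigma^!N,F)\to B(\cN)\qquad\text{and}\qquad c_N:C(\cN)\to(\sigma^*N,F)
\]
in $D^bF(\cD_Z)$. They are natural in $N$ and compatible with the $\Q$-structures.
\end{prop}

\begin{proof}
The functors $F_p\gr_V^\chi$ are exact on $\MHM(E)$. Taking total complexes therefore extends $B$ and $C$ to functors $D^b\MHM(E)\to D^bF(\cD_Z)$. For a mixed Hodge module $P$ on $Z$, the module $\sigma_+\cP=\cP[\de_1,\dots,\de_r]$ has $\gr_V^k=0$ for $k>0$ and $F_{p+r}\gr_V^0=F_p\cP$. So both $B\circ\sigma_*$ and $C\circ\sigma_*$ send $P$ to $(\cP,F)$, with its given $\Q$-structure. Define $b_N$ by applying $B$ to $\sigma_*\sigma^!N\to N$, and $c_N$ by applying $C$ to $N\to\sigma_*\sigma^*N$.

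By \ref{S:cech}, the morphism $b_N$ is invertible if $B(\cN')$ is filtered acyclic for each $N'=j_{I*}j_I^*N$ with $I\neq\emptyset$. Since $Z$ does not meet $\{t_I\neq0\}$, we have $\sigma^!N'=0$. Then $\sigma^!\Sp(N')=0$ by \eqref{eq:verdier}, so $B(\cN')=B(\Sp(\cN'))$ is acyclic by \eqref{eq:proj}. It is strict by Theorem~\ref{thm:strict}, hence filtered acyclic. In the same way, $N'=j_{I!}j_I^*N$ satisfies $\pi_*\Sp(N')\simeq\sigma^*\Sp(N')\simeq\sigma^*N'=0$. So $C(\cN')$ is acyclic and strict, and $c_N$ is invertible.

For the $\Q$-structures, forget $F$. We observe that the maps \eqref{eq:proj} extend to natural transformations on all of $D^b\MHM(E)$. Indeed, for any mixed Hodge module $N'$ on $E$, the inclusions
\[
A^0(\cN')\subseteq\sigma^!\cN'\qquad\text{and}\qquad\big\{V^r\cN'\xrightarrow{\de}\cdots\xrightarrow{\de}V^0\cN'\big\}\subseteq\pi_+\cN'
\]
are quasi-isomorphisms, because $B^\alpha(\cN')$ and $C^\alpha(\cN')$ are acyclic for $\alpha<0$. These subcomplexes map onto $B(\cN')$ and $C(\cN')$, which gives the extensions. By naturality, $b_N$ and $c_N$ correspond under \eqref{eq:proj} to the morphisms obtained by applying $\sigma^!$ and $\pi_+$ to the two adjunction morphisms. Those are defined over $\Q$.
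\end{proof}

\subsection{Weights and the end of the proof}

\begin{lem}\label{lem:weights}
If a monodromic mixed Hodge module $N$ has weights $\leq k$ (resp.\ $\geq k$), then so do the complexes $\sigma^!N$ and $\sigma^*N$.
\end{lem}

\begin{proof}
By \ref{S:formal}, the functors $\pi_!$ and $\sigma^*$ preserve upper bounds on weights, while $\sigma^!$ and $\pi_*$ preserve lower bounds. Now use \eqref{eq:contract}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=\Sp(M)$. Proposition~\ref{prop:compare}, together with \eqref{eq:sp} and \eqref{eq:verdier}, gives
\[
B(\cM)=B(\cN)\simeq(\sigma^!N,F)\simeq(i^!M,F),
\]
compatibly with the $\Q$-structures. This is (b) for $B$.

Applying the proposition to $\gr^W_kN$ gives $\gr^W_kB(\cM)\simeq(\sigma^!\gr^W_kN,F)$, again with $\Q$-structures. By Lemma~\ref{lem:weights}, the complex $\sigma^!\gr^W_kN$ is pure of weight $k$. So its $\ell$-th cohomology is a polarizable Hodge module of weight $k+\ell$, and by \ref{S:formal} it is the direct sum of its shifted cohomology modules. This proves (a) for $B$.

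By definition, $W_k\cH^\ell B(\cM)$ is the image of $\cH^\ell W_kB(\cM)$. Since $b_N$ is natural in $N$, it corresponds to the image of the first map in the exact sequence of mixed Hodge modules
\[
\cH^\ell\sigma^!W_kN\to\cH^\ell\sigma^!N\to\cH^\ell\sigma^!(N/W_kN).
\]
By Lemma~\ref{lem:weights}, the left term has weights $\leq k+\ell$ and the right term has weights $>k+\ell$. The image is therefore $W_{k+\ell}\cH^\ell\sigma^!N$. This proves (c) for $B$.

The same three paragraphs prove the assertions for $C$, after replacing $B,b_N,\sigma^!,i^!,\ell$ by $C,c_N,\sigma^*,i^*,-\ell$.
\end{proof}

\end{document}
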